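# A short proof of full abstraction for sequentiality and well-bracketing in the π-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschkoff, Prebet and Sangiorgi equip the asynchronous π-calculus with type systems for sequentiality and for well-bracketing. They show that the corresponding labelled bisimilarities are sound for barbed equivalence, and complete on image-finite processes whose names are output-controlled. Their completeness proofs are inductions on approximants of bisimilarity, with a different testing context for each kind of action.

We give a direct coinductive proof. Its central step shows that indistinguishability by typed testers is closed under reduction. This step does not mention labels, and it serves both disciplines. We also show that the hypothesis on names cannot be dropped, a question that they had left open.

## I. Introduction

A program translated into the π-calculus meets observers that have no counterpart in the source language. They can run several threads at once, or return from calls in any order. Types can exclude such observers, and one then wants a labelled bisimilarity that characterises the resulting barbed equivalence.

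Hirschkoff, Prebet and Sangiorgi [1] carry out this programme for *sequentiality* (there is one thread of control) and *well-bracketing* (calls are answered in stack order). In each case they prove that their bisimilarity is sound, and that it is complete on image-finite processes in which only outputs carry the thread.

Completeness is the hard direction, because an observer can emit a signal only while it holds the thread. The proofs in the long version of [1] stratify bisimilarity. By induction, they build a context that separates one process from all reducts of the other. There are six cases for sequentiality and eight for well-bracketing, according to the action being tested and to whether its derivative can release the thread.

We show instead that a contextual equivalence $\asymp$, which contains barbed equivalence, is itself a bisimulation. There are three steps.

1. The relation $\asymp$ is closed under reduction (Lemma 9). Finitely many separating testers can be merged into one, and the argument never looks inside them.
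2. Visible actions are reductions in a context. For an input we add a message. For an output we add a relay to a fresh name (Lemma 10).
3. For well-bracketing, a fixed wrapper hides the stack of the tested process, and the same two lemmas apply.

No approximants are used, and the only proof by contradiction is in the first step. We take the definitions from [1], but none of its results. In particular we include subject reduction and soundness, which are routine.

*Paper outline.* Section II fixes the calculus and collects some elementary facts. Section III treats sequentiality, and ends with a counterexample to completeness for input-controlled names. Section IV treats well-bracketing. Section V discusses related work and the origin of the ingredients.

## II. Background: the asynchronous π-calculus

Processes and guards are given by [2]
$$P ::= \bar a\langle\tilde b\rangle \;\big|\; !a(\tilde e).P \;\big|\; P\mid P \;\big|\; (\nu a)P \;\big|\; G \qquad\quad G ::= \mathbf 0 \;\big|\; a(\tilde e).P \;\big|\; \tau.P \;\big|\; [a=b]G \;\big|\; G+G .$$
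Static contexts have the form $(\nu\tilde c)([\cdot]\mid R)$. Processes and substitutions respect a sorting, which also fixes the kind of each name. As in [1], the sorting is assumed to provide fresh names of whatever sort a context needs.

We use the standard early transitions. We write $\to$ for a $\tau$-transition, and $\Rightarrow$, $\overset{\mu}{\Longrightarrow}$, $\overset{\hat\mu}{\Longrightarrow}$ for the usual weak transitions. If $P\Rightarrow P'$, then $P'$ is a *reduct* of $P$. Bound names are chosen fresh. Processes are identified up to α-conversion and, outside prefixes, the commutative monoid laws for $\mid$, the scope laws, and the unfolding of replication. We use two consequences of asynchrony without comment:

- $P$ has a weak output $(\nu\tilde c)\bar a\langle\tilde b\rangle$ leading to $P'$ iff $P\Rightarrow(\nu\tilde c)(\bar a\langle\tilde b\rangle\mid P')$;
- if $P$ has a weak input $a\langle\tilde b\rangle$ leading to $P'$, then $P\mid\bar a\langle\tilde b\rangle\Rightarrow P'$.

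Both type systems below classify processes as *active* or *inactive*, and single out some names as *input-controlled*. A process has the *barb* $a$ if it has a weak output at $a$ and, in case the process is active, $a$ is not input-controlled. The barb is *immediate* if the output needs no preliminary reduction.

**Definition 1.** *Barbed bisimilarity* $\dot\approx$ is the largest symmetric relation on processes of the same type such that, if $A\mathrel{\dot\approx}B$, then $A$ and $B$ have the same barbs, and $A\to A'$ implies $B\Rightarrow B'\mathrel{\dot\approx}A'$ for some $B'$. Processes $P,Q$ of type $\Delta$ are *barbed equivalent*, written $P\simeq^\Delta Q$, if $E[P]\mathrel{\dot\approx}E[Q]$ for every static context $E$ that is typable when its hole has type $\Delta$.

Barbed bisimilarity is preserved by restriction and by bijective renaming. Any two processes of the same type that have no barbs are barbed bisimilar. We write $A\succeq B$ if $A\Rightarrow A'\mathrel{\dot\approx}B$ for some $A'$.

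**Lemma 2.**

1. The relation $\succeq$ is a preorder, and $A\succeq B\succeq A$ implies $A\mathrel{\dot\approx}B$.
2. If $a\in\tilde c$ and $a\notin\mathrm{fn}(S)$, then
$$(\nu\tilde c)(\bar a\langle\tilde b\rangle\mid a(\tilde e).K\mid S)\mathrel{\dot\approx}(\nu\tilde c)(K\{\tilde b/\tilde e\}\mid S).$$
We call this reduction *inert*.

*Proof.* (1) If $B\succeq A$, then every barb of $A$ is a barb of $B$, and every reduct of $A$ is bisimilar to a reduct of $B$. Both claims follow.

(2) The left side reduces to the right side. Its other reductions and its immediate barbs are those of $S$, and the right side has them too. So these pairs, with the identity, form a barbed bisimulation. ∎

A process is *image-finite* if each of its derivatives has finitely many weak $\mu$-derivatives, for every $\mu$. We call a process *tame* if it has the form $(\nu\tilde c)(P_0\mid C)$, with $P_0$ image-finite and $C$ free of replication.

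**Lemma 3.** Tame processes are closed under transitions, restriction, and parallel composition with replication-free processes. A tame process has finitely many reducts.

*Proof.* Closure is clear. Finiteness is by induction on the number of prefixes and outputs in $C$. A reduction sequence begins by reducing $P_0$ alone, with finitely many outcomes. Each outcome has finitely many reductions that involve $C$, and these lead to tame processes with a smaller $C$. ∎

## III. Sequentiality

### A. Type system

Names are *output-controlled* ($x,y,z,w,t,r$) or *input-controlled* ($u$). The letters $a,b,c,e$ stand for names of either kind. Type $1$ means active, and type $0$ inactive.

$$1\vdash\bar x\langle\tilde a\rangle\qquad 0\vdash\bar u\langle\tilde a\rangle\qquad 0\vdash\mathbf 0\qquad \frac{1\vdash P}{1\vdash u(\tilde e).P}\qquad \frac{1\vdash P}{0\vdash x(\tilde e).P,\ \ !x(\tilde e).P}$$

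$$\frac{\eta\vdash P}{\eta\vdash(\nu a)P,\ \ \tau.P}\qquad \frac{\eta\vdash G,\,G'}{\eta\vdash G+G'}\qquad \frac{0\vdash G}{0\vdash[a=b]G}\qquad \frac{\eta_1\vdash P\quad\eta_2\vdash Q\quad\eta_1+\eta_2\le1}{\eta_1+\eta_2\vdash P\mid Q}$$

An active process has exactly one active parallel component, its *thread*. An inactive process has no unguarded output at any $x$ and no unguarded input at any $u$, so it reduces only through $\tau$-prefixes.

Every transition of an inactive process is *allowed*. A transition of an active process is allowed if it is a $\tau$, an output at some $x$, or an input at some $u$. We write $[\eta;P]\xrightarrow{\mu}[\eta';P']$ for an allowed transition of a process of type $\eta$. Here $\eta'=1$ after an input at some $x$, $\eta'=0$ after an output at some $x$, and $\eta'=\eta$ otherwise. An immediate induction on the transition gives $\eta'\vdash P'$.

### B. Behavioural equivalence

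**Definition 4.** A symmetric set $\mathcal R$ of triples $(\eta,P,Q)$ with $\eta\vdash P,Q$ is a *sequential bisimulation* if, whenever $(\eta,P,Q)\in\mathcal R$ and $[\eta;P]\xrightarrow{\mu}[\eta';P']$, there is $Q'$ with $(\eta',P',Q')\in\mathcal R$ such that

1. $Q\overset{\hat\mu}{\Longrightarrow}Q'$, or
2. $\mu=a\langle\tilde b\rangle$ and $Q\mid\bar a\langle\tilde b\rangle\Rightarrow Q'$.

We write $P\approx_{\rm s}^\eta Q$ if $(\eta,P,Q)$ belongs to some sequential bisimulation.

**Theorem 5 (Soundness).** If $P\approx_{\rm s}^\eta Q$, then $P\simeq^\eta Q$.

*Proof.* We check that the typable pairs $(\nu\tilde c)(P\mid R)$, $(\nu\tilde c)(Q\mid R)$, with $P$ and $Q$ bisimilar, form a barbed bisimulation. A reduction of $R$ is copied, and a reduction of $P$ is answered by $Q$.

In a communication between $P$ and $R$, the action of $P$ is allowed: if $P$ is active, then $R$ is inactive, and can only receive at some $x$ or send at some $u$. If $P$ sends, then $Q$ has the same weak output. If $R$ sends $\bar a\langle\tilde b\rangle$, then either clause gives $Q\mid\bar a\langle\tilde b\rangle\Rightarrow Q'$, with $Q'$ bisimilar to the derivative of $P$.

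Finally, an immediate barb comes from $R$ or from an allowed output of $P$, which $Q$ matches. ∎

Call a process *output-driven* if none of its inputs and outputs has an input-controlled subject. This class is closed under transitions, and it contains the processes that use only output-controlled names.

**Theorem 6 (Completeness).** Let $P,Q$ be image-finite and output-driven. If $P\simeq^\eta Q$, then $P\approx_{\rm s}^\eta Q$.

In the rest of this subsection all processes are output-driven. We say that the thread of $(\nu\tilde c)(\bar x\langle\tilde b\rangle\mid S)$ is *parked at $x$* if $x$ is neither in $\tilde c$ nor free in $S$. Then $S$ is inactive and no communication can ever occur, so the process and all its reducts have the single barb $x$.

**Definition 7.** A *tester* for processes of type $\eta$ is a process of type $1-\eta$. Let $P,Q$ have type $\eta$, and let $N\supseteq\mathrm{fn}(P,Q)$ be finite. We abbreviate $(\nu N)(P\mid R)$ as $P\Vert R$, and write $P\asymp Q$ if $P\Vert R\mathrel{\dot\approx}Q\Vert R$ for all testers $R$.

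The choice of $N$ is immaterial. It can be enlarged because restriction preserves $\dot\approx$. It can be shrunk by renaming the superfluous names apart in $R$. Hence $\asymp$ is an equivalence relation, and it contains $\simeq^\eta$.

**Lemma 8.** If $P\asymp Q$, then $P$ and $Q$ have the same barbs, and $P\mid C\asymp Q\mid C$ for every tester $C$.

*Proof.* Inactive processes have no barbs. For active ones, the tester $x(\tilde e).\bar z$, with $z$ fresh, produces the barb $z$ exactly when the tested process has the barb $x$. For the second claim, if $R$ is a tester for $P\mid C$, then $C\mid R$ is a tester for $P$. ∎

**Lemma 9 (Reductions).** Let $P\asymp Q$, with $Q$ tame. If $P\Rightarrow P'$, then $Q\Rightarrow Q'\asymp P'$ for some $Q'$.

*Proof.* Let $\eta$ be the type of $P$ and $Q$, fix $N=\mathrm{fn}(P,Q)$, and let $S$ range over the reducts of $P$ and $Q$. For a fresh name $z$, define the *alarm*
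$$A_z=\tau.\bar z\quad\text{if }\eta=0,\qquad\qquad A_z=\sum_{x\in N}x(\tilde e).\bar z\quad\text{if }\eta=1 .$$
Once the alarm has been used, the thread is parked at $z$.

Call $S$ *singular* if it is active and has no barb. If $S$ is singular, no tester ever obtains the thread, so $S\Vert R$ has no barb for any $R$. If $S$ is not singular, it can set off the alarm in any tester that has $A_z$ as a summand.

Suppose first that $P'$ is singular. Then $P\Vert A_z$ has a reduct without barbs, and therefore so does $Q\Vert A_z$. That reduct must be $Q'\Vert A_z$ with $Q'$ singular, and then $Q'\asymp P'$.

Suppose now that $P'$ is not singular. Consider a tester
$$G=A_z+\tau.U_1+\dots+\tau.U_k\qquad(k\ge1,\ z\text{ not in any }U_j).$$
A reduct of $S\Vert G$ either is $S'\Vert G$ with $S\Rightarrow S'$, or is parked at $z$, or is a reduct of some $S\Vert U_j$ and so lacks the barb $z$. This gives two facts.

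**(a)** A reduct of $S\Vert G$ that has the barb $z$, and can lose it by reducing, is $S'\Vert G$ for a non-singular reduct $S'$ of $S$.

**(b)** If $S\Vert G\succeq B$ and $B$ lacks the barb $z$, then $S\Vert U_j\succeq B$ for some $j$.

For (b), the only case to check is $B\mathrel{\dot\approx}S'\Vert G$. Then $S'$ is singular, so $B\mathrel{\dot\approx}S'\Vert U_1$.

Let $Q_1,\dots,Q_k$ be the reducts of $Q$ (Lemma 3). Assume, for a contradiction, that for each $i$ there is a tester $R_i$ such that $P'\Vert R_i$ and $Q_i\Vert R_i$ are not bisimilar. With distinct fresh names $z,z_1,\dots,z_k$, set
$$T_i=A_{z_i}+\tau.R_i,\qquad\qquad T=A_z+\sum_i\tau.T_i .$$
Since $P\asymp Q$, some reduct of $Q\Vert T$ is bisimilar to $P'\Vert T$. The latter has the barb $z$ and can lose it. By (a), there is a non-singular $Q_i$ with
$$Q_i\Vert T\mathrel{\dot\approx}P'\Vert T .$$

It follows that $Q_i\Vert T\succeq P'\Vert T_i$, and (b) gives $Q_i\Vert T_j\succeq P'\Vert T_i$ for some $j$. The right side has the barb $z_i$, so $j=i$. Hence $Q_i\Vert T_i\succeq P'\Vert R_i$, and (b) again gives $Q_i\Vert R_i\succeq P'\Vert R_i$.

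As $Q_i$ is also non-singular, the same argument gives $P'\Vert R_i\succeq Q_i\Vert R_i$. By Lemma 2(1) the two processes are bisimilar, contrary to the choice of $R_i$. ∎

**Lemma 10 (Outputs).** Let $P\asymp Q$, with $Q$ tame, and let $\mu=(\nu\tilde b)\bar x\langle\tilde a\rangle$. If $P\overset{\mu}{\Longrightarrow}P'$, then $Q\overset{\mu}{\Longrightarrow}Q'\asymp P'$ for some $Q'$.

*Proof.* Take $w$ fresh and $C=x(\tilde e).\bar w\langle\tilde e\rangle$. Then $P\mid C\asymp Q\mid C$, and
$$P\mid C\Rightarrow P^*=(\nu\tilde b)(\bar w\langle\tilde a\rangle\mid P').$$
By Lemma 9, $Q\mid C\Rightarrow Q^*\asymp P^*$ for some $Q^*$. The thread of $P^*$ is parked at $w$, so $Q^*$ has the barb $w$ and lacks the barb $x$. A reduct $Q_1\mid C$ with the barb $w$ would also have the barb $x$. Therefore $C$ has been used, and
$$Q^*=(\nu\tilde b')(\bar w\langle\tilde a'\rangle\mid Q'),$$
where $Q$ reaches $Q'$ by the weak output $(\nu\tilde b')\bar x\langle\tilde a'\rangle$.

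Let $N=\mathrm{fn}(P^*,Q^*)$. For $c$ in $N$ or in $\tilde e$, the tester
$$w(\tilde e).(\nu t)(\bar t\mid[e_i=c]\,t.\bar z)$$
produces the barb $z$ exactly when the match holds of the tuple received. So $\tilde a$ and $\tilde a'$ have the same free names in the same positions, and the same repetitions. After α-conversion, $\tilde a'=\tilde a$ and $\tilde b'=\tilde b$.

Finally, let $R$ be a tester for $P'$. Let $R^\circ=w(\tilde e).R'$, where $\tilde e$ is fresh and $R'$ is $R$ with each $b\in\tilde b$ replaced by some $e_i$ such that $a_i=b$. The communication at $w$ is inert, so
$$(\nu N\tilde b)(P'\mid R)\ \dot\approx\ P^*\Vert R^\circ\ \dot\approx\ Q^*\Vert R^\circ\ \dot\approx\ (\nu N\tilde b)(Q'\mid R).$$
Thus $P'\asymp Q'$. ∎

*Proof of Theorem 6.* We show that $\asymp$, restricted to tame processes, is a sequential bisimulation. Reductions and outputs are matched by Lemmas 9 and 10. If $P$ is inactive and $P\xrightarrow{x\langle\tilde a\rangle}P'$, then $P\mid\bar x\langle\tilde a\rangle\asymp Q\mid\bar x\langle\tilde a\rangle$ by Lemma 8, and the left side reduces to $P'$. Lemma 9 gives $Q\mid\bar x\langle\tilde a\rangle\Rightarrow Q'\asymp P'$, which is clause 2. ∎

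### C. An example

The hypothesis on names is used in Lemma 9 to know that no tester can wake a singular process. The theorem fails without it.

**Example 11.** Let $\mathbf 0_1=(\nu y)\bar y$, and consider the finite active processes
$$Q=\tau.u.\bar x+u.\mathbf 0_1,\qquad\qquad P=Q+\tau.\mathbf 0_1 .$$
They are not sequentially bisimilar. Indeed $P\to\mathbf 0_1$, whereas both reducts of $Q$, namely $Q$ and $u.\bar x$, can perform a weak input at $u$ followed by an output at $x$.

Yet $P\simeq^1Q$. Let $E=(\nu\tilde c)([\cdot]\mid R)$, with $R$ inactive. Neither $E[P]$ nor $E[Q]$ has an immediate barb. A reduction of $R$ leads to a pair of the same form, and a reduction that uses a summand of $Q$ has the same result on both sides.

There remains $E[P]\to E[\mathbf 0_1]$, whose target has no barbs. If $R$ has a weak output at $u$, then $E[Q]$ reaches a process without barbs through the summand $u.\mathbf 0_1$. If $R$ has none, then $E[Q]\to E[u.\bar x]$, and this process has no barbs either.

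## IV. Well-bracketing

### A. Type system

We add *continuation names* $o,p,q,s$, and call the previous names *plain*. A message at an output-controlled name carries exactly one continuation name, in last position. No other message carries one, and continuation names are never matched.

A *stack* is a sequence of distinct entries $p^{\rm O}$ and $p^{\rm I}$ such that:

- the tags alternate, and the last tag, if any, is O;
- $p^{\rm I}$ immediately follows $p^{\rm O}$ whenever both occur.

A stack is *active* if it begins with an O, and *clean* if no name has both tags. Types are stacks, and the rules are as follows.

$$p^{\rm O}\vdash\bar p\langle\tilde a\rangle,\ \ \bar x\langle\tilde a,p\rangle\qquad \emptyset\vdash\bar u\langle\tilde a\rangle,\ \ \mathbf 0\qquad \frac{\emptyset\vdash G}{\emptyset\vdash[a=b]G}$$

$$\frac{p^{\rm O}\vdash P\quad q\ne p}{q^{\rm I}p^{\rm O}\vdash q(\tilde e).P}\qquad \frac{p^{\rm O}\vdash P}{\emptyset\vdash x(\tilde e,p).P,\ \ !x(\tilde e,p).P}\qquad \frac{p^{\rm O}\vdash P}{p^{\rm O}\vdash u(\tilde e).P}$$

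$$\frac{\xi\,p^{\rm O}p^{\rm I}\sigma\vdash P}{\xi\,\sigma\vdash(\nu p)P}\qquad \frac{\sigma\vdash P\quad p\notin\sigma}{\sigma\vdash(\nu p)P}\qquad \frac{\sigma\vdash P}{\sigma\vdash(\nu a)P}$$

$$\frac{\sigma\vdash P\quad|\sigma|\le1}{\sigma\vdash\tau.P}\qquad \frac{\sigma\vdash G,\,G'\quad|\sigma|\le1}{\sigma\vdash G+G'}\qquad \frac{\sigma_1\vdash P\quad\sigma_2\vdash Q}{\sigma\vdash P\mid Q}$$

In the last rule, $\sigma$ is any stack that interleaves $\sigma_1$ and $\sigma_2$. If we count continuation names as output-controlled, each rule refines a rule of Section III. The notions of thread and of allowed transition therefore carry over. In Definition 1, the stack of the whole context is now required to be clean.

**Lemma 12.** Move the unguarded restrictions of $P$ outwards, obtaining $(\nu\tilde c)(K_1\mid\dots\mid K_m)$, where each component $K_j$ is an output, a guard or a replication. Then $\sigma\vdash P$ iff the components can be typed and ordered so that their stacks concatenate to a stack $\hat\sigma$, from which $\sigma$ is obtained by deleting the names $\tilde c$, each of which occurs with both tags or not at all.

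*Proof.* The stack of a component is $\emptyset$, $p^{\rm O}$ or $q^{\rm I}p^{\rm O}$. Accordingly, cut any stack into *blocks*: its initial $p^{\rm O}$, if there is one, and then pairs $q^{\rm I}p^{\rm O}$.

In a suffix of a stack, the O's outnumber the I's by one if the suffix begins with an O, and by zero otherwise. This excess is additive. So at any point of an interleaving, at most one of the two remaining suffixes begins with an O, and if one does, it supplies the next entry. Thus interleaving never splits a block. Conversely, deleting blocks from a stack leaves a stack.

Both implications now follow by induction on $P$: parallel composition shuffles blocks, and restriction merges two adjacent ones. ∎

Hence typing respects our identifications of processes. It is also preserved by any substitution $\theta$ such that $\sigma\theta$ is a stack. Moreover, if $\sigma\vdash P$, then:

- $p^{\rm O}\in\sigma$ iff $p$ is free in an output of $P$. If such an output is unguarded, it is the only one.
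- $p^{\rm I}\in\sigma$ iff $P$ has an input at $p$. This input is unique and is a component.

In particular, if $P$ has some clean stack, then all its stacks are clean. Such a process is called *clean*.

We write $[\sigma;P]\xrightarrow{\mu}[\sigma';P']$ if $\sigma\vdash P$, the transition is allowed, and $\sigma,\sigma'$ are stacks related as follows.

| $\mu$ | condition |
|---|---|
| output at $p$ | $\sigma=p^{\rm O}\sigma'$ and $p\notin\sigma'$ |
| input at $p$ | $\sigma=p^{\rm I}\sigma'$ |
| output at $x$ of a bound $p$ | $\sigma'=p^{\rm I}\sigma$ |
| output at $x$ of a free $p$ | $\sigma=p^{\rm O}\sigma'$ |
| input at $x$ of $p$ | $\sigma'=p^{\rm O}\sigma$ |
| $\tau$ by communication at a free $p$ | $\sigma=p^{\rm O}p^{\rm I}\sigma'$ |
| any other $\tau$, or an action at $u$ | $\sigma'=\sigma$ |

**Lemma 13.** If $[\sigma;P]\xrightarrow{\mu}[\sigma';P']$, then $\sigma'\vdash P'$.

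*Proof.* Use Lemma 12, in which the thread contributes the first block. A $\tau$-prefix is replaced by a process with the same stack. A communication at a plain name produces a process with the stack of the thread. A communication at $p$ consumes the first two blocks, $p^{\rm O}$ and $p^{\rm I}q^{\rm O}$, and produces a process with stack $q^{\rm O}$. A visible action is one half of such a communication, and the table records its effect on the first block. ∎

### B. Discreet processes

A process is *discreet* if no continuation name that is free, or bound by an input, occurs as the object of an output. A typed transition is *discreet* if no continuation name in its object belongs to $\sigma$. Discreet transitions preserve clean stacks. They also preserve discreet processes, because a received continuation name occurs only as a subject, and an extruded one no longer occurs in any output.

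We write $q\triangleright p$ for the forwarder $q(\tilde e).\bar p\langle\tilde e\rangle$.

**Lemma 14.** If $(\nu\tilde c\,q)(S\mid q\triangleright p)$ has a clean stack, then it is barbed bisimilar to $(\nu\tilde c)(S\{p/q\})$.

*Proof.* By Lemma 12 both processes have the same stack, and $S$ has no input at $q$ and no output that mentions $p$. If $S$ has an unguarded output at $q$, this is the only occurrence of $q$ in $S$, and the first process reduces to the second by an inert step. Otherwise the two have the same immediate barbs. Their reductions are then exactly those induced by $S$, and lead to pairs of the same form. ∎

### C. Bisimulation and full abstraction

For $\mu=x\langle\tilde a,p\rangle$, let $M_\mu=(\nu q)(\bar x\langle\tilde a,q\rangle\mid q\triangleright p)$.

**Definition 15.** A symmetric set $\mathcal R$ of triples $(\sigma,P,Q)$, with $P,Q$ discreet and $\sigma\vdash P,Q$, is a *wb-bisimulation* if, whenever $(\sigma,P,Q)\in\mathcal R$ and $[\sigma;P]\xrightarrow{\mu}[\sigma';P']$ is discreet, there is $Q'$ with $(\sigma',P',Q')\in\mathcal R$ such that

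1. $Q\overset{\hat\mu}{\Longrightarrow}Q'$, or
2. $\mu=x\langle\tilde a,p\rangle$ and $Q\mid M_\mu\Rightarrow Q'$, or
3. $\mu=u\langle\tilde a\rangle$ and $Q\mid\bar u\langle\tilde a\rangle\Rightarrow Q'$.

We write $P\approx_{\rm wb}^\sigma Q$ if $(\sigma,P,Q)$ belongs to some wb-bisimulation.

**Theorem 16 (Soundness).** If $P\approx_{\rm wb}^\sigma Q$, then $P\simeq^\sigma Q$.

*Proof.* A context need not be discreet, so it may send $P$ a continuation name at which $P$ is already waiting. We record this in a substitution. Fix a clean stack $\rho$, and let $\mathcal S$ consist of the pairs
$$A=(\nu\tilde c)(P\theta\mid R),\qquad B=(\nu\tilde c)(Q\theta\mid R),$$
where $P\approx_{\rm wb}^\sigma Q$, the substitution $\theta$ acts on continuation names, $\sigma\theta$ is a stack, and the context has type $\rho$ when its hole has type $\sigma\theta$. Thus some stack $\gamma$ interleaves $\sigma\theta$ with the stack of $R$, and $\rho$ is $\gamma$ without the names $\tilde c$.

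We show that immediate barbs of $A$ are barbs of $B$, and that $A\to A'$ implies $B\Rightarrow B'$ with $A'\mathrel{\mathcal S}B''\mathrel{\dot\approx}B'$ for some $B',B''$. By induction the same holds for $A\Rightarrow A'$. Hence the composite $\dot\approx\,\mathcal S\,\dot\approx$ is a barbed bisimulation, and taking $\theta$ to be the identity proves the theorem.

The typing condition is maintained because a reduction changes the two stacks only at the top (Lemma 13). The stack $\gamma$ gains a leading pair $s^{\rm O}s^{\rm I}$ when a bound $s$ is transmitted, loses one in a communication at $s$, and is otherwise unchanged. As in Theorem 5, the action of $P$ in a communication with $R$ is allowed. There are four cases.

- *A reduction of $R$, or one inherited from $P$.* It is copied, or answered by $Q$.

- *A new reduction of $P\theta$.* This is a communication between an output at $p$ and an input at $q\ne p$, where $p\theta=q\theta$. Then $\sigma$ begins with $p^{\rm O}q^{\rm I}$, so $P$ can perform the output and then the input as discreet transitions. The process $Q$ answers both by clause 1, and in $Q\theta$ the two answers synchronise.

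- *$P\theta$ sends to $R$.* The output of $P$ is a discreet transition. Indeed, a transmitted continuation name is bound, and if the subject is $p$ then $p^{\rm I}\notin\sigma$, because $R$ has the input at $p\theta$. So $Q$ has the same weak output.

- *$R$ sends to $P\theta$.* If the subject is some $u$, we argue as in Theorem 5. If it is a continuation name $q\theta$, then $\gamma$ begins with the two entries for $q\theta$, so $\sigma$ begins with $q^{\rm I}$ and clause 1 applies.

  If the message is $\bar x\langle\tilde a,s\rangle$, let $P$ perform $\mu=x\langle\tilde a,p\rangle$ with $p$ fresh, and extend $\theta$ by $p\mapsto s$. An answer by clause 1 gives the required reduct of $B$ directly. For an answer by clause 2, Lemma 14 shows that replacing the message by $M_\mu\theta$ turns $B$ into a bisimilar process, which has the required reduct.

An immediate barb of $A$ comes from $R$, or from an output of $P$ that is a discreet transition since $\rho$ is clean. In both cases $B$ has that barb. ∎

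**Theorem 17 (Completeness).** Let $P,Q$ be image-finite, discreet, clean and output-driven. If $P\simeq^\sigma Q$, then $P\approx_{\rm wb}^\sigma Q$.

From now on all processes are output-driven. Lemma 9 places testers under $\tau$ and $+$, which is typable only for stacks of length at most one. We therefore move the rest of the tester's stack into a wrapper around the tested process.

Let $\Omega_q=(\nu t)\bar t\langle q\rangle$, which has stack $q^{\rm O}$ and no transitions. Fix a fresh name $o$. A process is *sealed* if its stack is $o^{\rm O}$ or $q^{\rm I}o^{\rm O}$, and $o$ occurs only in $\Omega_o$. Its *testers* are the processes with stack $\emptyset$ in the first case, and $q^{\rm O}$ in the second. We define $S\Vert R$ and $\asymp$ as in Definition 7, except that $o$ is left out of $N$. Thus $S\Vert R$ has the clean stack $o^{\rm O}$.

**Lemma 18.** Lemmas 8, 9 and 10 hold for sealed processes. In Lemma 8, when the stack is $q^{\rm I}o^{\rm O}$, the compositions with $C$ are placed under $(\nu q)$.

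*Proof.* Reductions and outputs lead from sealed processes to sealed processes. Every output of a sealed process has a plain subject and carries a bound continuation name. It remains to make the testers of Section III typable.

The signal $\bar z$ is replaced by
$$\mathrm{sig}_z(q)=(\nu s)(\bar z\langle s\rangle\mid s.\Omega_q),$$
which has stack $q^{\rm O}$ and parks the thread at $z$. Each input receives a continuation name and passes it on. Explicitly:

- the alarms are $\tau.\mathrm{sig}_z(q)$ and $\sum_{x\in N}x(\tilde e,q).\mathrm{sig}_z(q)$, and one summand of the latter serves in Lemma 8;
- the relay $C$ is $x(\tilde e,q).\bar w\langle\tilde e,q\rangle$;
- the equality tests are $w(\tilde e,q).(\nu t)(\bar t\langle q\rangle\mid[e_i=c]\,t(s).\mathrm{sig}_z(s))$;
- $R^\circ$ is $w(\tilde e,q).R'$, where $q^{\rm O}$ is the stack of $R$.

The sums $T_i$ and $T$ are typable because testers have stacks of length at most one. No equality test is needed for the last position of a message, since it is bound on both sides. With these testers, the three proofs apply as written. ∎

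Write a clean stack as $\sigma=[q_0^{\rm I}]\,p_1^{\rm O}q_1^{\rm I}\cdots q_{n-1}^{\rm I}p_n^{\rm O}$, where the bracketed entry may be absent, and $n=0$ if $\sigma$ is empty. For fresh names $q_n,r_1,\dots,r_n$, the *wrapper* is
$$W_\sigma=(\nu p_1q_1\cdots p_nq_n)\Big([\cdot]\ \Big|\ \prod_{i=1}^n p_i(\tilde e).\bar r_i\langle\tilde e,q_i\rangle\ \Big|\ q_n.\Omega_o\Big).$$
If $\sigma\vdash P$, then $W_\sigma[P]$ is sealed. Its stack is $o^{\rm O}$ if $\sigma$ is active, and $q_0^{\rm I}o^{\rm O}$ otherwise. Note that $W_{q^{\rm I}\sigma}=W_\sigma$. By renaming, we may always take the auxiliary names to be fresh for the action under consideration.

For an output $\mu$ at a plain name, let $\mu^*=\mu$. For $\mu=(\nu\tilde b)\bar p_1\langle\tilde a\rangle$, let $\mu^*=(\nu\tilde b\,q_1)\bar r_1\langle\tilde a,q_1\rangle$. The map $\mu\mapsto\mu^*$ is injective.

**Lemma 19.** Let $Q$ be discreet, with clean stack $\sigma$.

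1. Every reduct of $W_\sigma[Q]$ is related by $\asymp$ to some $W_\sigma[Q']$ with $Q\Rightarrow Q'$.
2. The weak outputs of $W_\sigma[Q]$ are exactly the transitions $W_\sigma[Q]\overset{\mu^*}{\Longrightarrow}W_{\sigma'}[Q']$, where $[\sigma;Q]\overset{\mu}{\Longrightarrow}[\sigma';Q']$ is a weak output.

*Proof.* The only possible communication between a reduct of $Q$ and the wrapper is at $p_1$, when $\sigma=p_1^{\rm O}\sigma'$:
$$W_\sigma\big[(\nu\tilde b)(\bar p_1\langle\tilde a\rangle\mid Q')\big]\ \to\ (\nu\tilde b\,q_1)\big(\bar r_1\langle\tilde a,q_1\rangle\mid W_{\sigma'}[Q']\big).$$
It parks the thread at $r_1$, and any later reduction is one of $Q'$, which could have been done before. So every reduct of $W_\sigma[Q]$ is either a wrapped reduct of $Q$ or the target of such a step. This gives (2). The step is inert in the presence of any tester, which gives (1). ∎

*Proof of Theorem 17.* Let $\mathcal W$ consist of the triples $(\sigma,P,Q)$ such that $\sigma$ is clean, $P$ and $Q$ are discreet and tame with stack $\sigma$, and $W_\sigma[P]\asymp W_\sigma[Q]$. It contains the triple of the statement, because $W_\sigma[\cdot]\Vert R$ is a static context with clean stack $o^{\rm O}$. We show that $\mathcal W$ is a wb-bisimulation, using Lemmas 8–10 in the form given by Lemma 18. Let $[\sigma;P]\xrightarrow{\mu}[\sigma';P']$ be discreet.

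- *$\mu=\tau$.* Apply Lemma 9 to $W_\sigma[P]\to W_\sigma[P']$, and then Lemma 19(1).

- *$\mu$ is an output.* Apply Lemma 10 to $W_\sigma[P]\overset{\mu^*}{\Longrightarrow}W_{\sigma'}[P']$, and then Lemma 19(2).

- *$\mu=q_0\langle\tilde a\rangle$.* By typing, $Q$ also has a transition $Q\xrightarrow{\mu}Q'$. Compose $W_\sigma[P]$ and $W_\sigma[Q]$ with the tester $\bar q_0\langle\tilde a\rangle$, using Lemma 8. The results reduce to $W_{\sigma'}[P']$ and $W_{\sigma'}[Q']$ by inert steps, so $(\sigma',P',Q')\in\mathcal W$.

- *$\mu=x\langle\tilde a,p\rangle$.* Take $r$ fresh and $C=(\nu p)(M_\mu\mid p(\tilde e).\bar r\langle\tilde e,q_0\rangle)$, which has stack $q_0^{\rm O}$. Then
$$W_{\sigma'}[P\mid M_\mu]=(\nu q_0)(W_\sigma[P]\mid C),$$
and likewise for $Q$. So $(\sigma',P\mid M_\mu,Q\mid M_\mu)\in\mathcal W$ by Lemma 8. Now $P\mid M_\mu$ reduces to $P''=(\nu q)(P'\{q/p\}\mid q\triangleright p)$. By the first case, $Q\mid M_\mu\Rightarrow Q'$ with $(\sigma',P'',Q')\in\mathcal W$. Lemma 14 gives $W_{\sigma'}[P'']\asymp W_{\sigma'}[P']$. Hence $(\sigma',P',Q')\in\mathcal W$, which is clause 2. ∎

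Here too the hypothesis on names is necessary. Example 11 applies at the stack $p^{\rm O}$, with $\bar p$ in place of $\bar x$ and $(\nu y\,q)(\bar y\langle q\rangle\mid q.\bar p)$ in place of $\mathbf 0_1$.

## V. Related work and conclusions

The type systems, the bisimilarities and Theorems 5, 6, 16 and 17 are due to Hirschkoff, Prebet and Sangiorgi [1]; see also Prebet's thesis [3]. Several of our devices come from their proofs: singular processes, an alarm that listens on all free names, and forwarders from continuation names to plain names. Lemma 14 is a version, for static contexts, of their law for making outputs discreet, which follows Sangiorgi's treatment of receptive names [4].

Choosing among finitely many testers by an internal choice marked with fresh barbs is the classical method for image-finite processes [2], [5]. There it is part of an induction on approximants, and that organisation is still used in recent typed calculi [6]. Characterisations for sequential and well-bracketed processes with first-order store are given in [7], for a different calculus that has dedicated success names.

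Reduction-closed equivalences are due to Honda and Yoshida [8]. Passing extruded names to a fresh channel, as in Lemma 10, is standard in completeness proofs for them; see for instance [9]. The authors of [1] note that the components normally used to hold such names are extra threads. In Lemma 10 the message that holds them is the thread itself.

Fournet and Gonthier [10] prove that, in the untyped asynchronous calculus, barbed congruence is reduction-closed even without image-finiteness. Lemma 9 is a much more elementary, finitary statement in the same spirit, proved with sequential testers. Lemma 2(1) is known as the X-property [11] or the Bisimulation Lemma [12]. Lemma 2(2) is the familiar confluence of linear communications [13].

Our contribution is to separate reduction closure from the treatment of labels, and to prove it once for both disciplines. Example 11, which we have not seen elsewhere, answers negatively the question in [1] of whether completeness extends to input-controlled names. Like the original proof, ours needs image-finiteness and uses internal choice in inactive testers. Both enter only through Lemma 9.
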